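\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{qn}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cp}{\mathbin{\square}}
\DeclareMathOperator{\sgn}{sgn}

\title{The dimension needed to partition a torus into isomorphic subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be an induced subgraph of $C_k^m$ whose order divides a power of $k$. For even $k$, Bonamy, Morrison and Scott proved that $C_k^n$ can be partitioned into induced copies of $H$ once $n$ is large enough. We determine how large: for every fixed even $k$, the dimension required in the worst case is $\Theta(m^2/\log m)$. The upper bound is uniform in $k$, in the form $O(M^2/\log M)$ with $M=m\log_2k$. We also show that dimension $O_k(m^2)$ suffices when $k$ is an odd prime power, which proves a conjecture of Bonamy, Morrison and Scott in a quantitative form.
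\end{abstract}

\section{Introduction}

A family of vertex-disjoint copies of a graph $H$ in a graph $G$ is called an \emph{$H$-packing}. It is \emph{induced} if all its copies are induced, and \emph{perfect} if they partition $V(G)$. We study the case where $G$ is the torus $C_k^n$, the Cartesian product of $n$ cycles of length $k$. Since $C_4^n$ is the hypercube $Q_{2n}$, this includes packings of hypercubes, for which Gruslys answered a question of Offner as follows.

\begin{thm}[Gruslys~\cite{G}]\label{th:G}
If $H$ is an induced subgraph of $Q_m$ whose order is a power of $2$, then $Q_n$ has a perfect induced $H$-packing for all large $n$.
\end{thm}

The proof relies on a method introduced by Gruslys, Leader and Tan~\cite{GLTan} for tilings of $\Z^n$ and developed by Gruslys, Leader and Tomon~\cite{GLT}. Gruslys and Letzter~\cite{GL} used it to find almost perfect packings of $Q_n$ when the divisibility condition fails. Bonamy, Morrison and Scott extended Theorem~\ref{th:G} to all even tori.

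\begin{thm}[Bonamy, Morrison and Scott~\cite{BMS}]\label{th:BMS}
If $k\ge4$ is even and $H$ is an induced subgraph of $C_k^m$ whose order divides a power of $k$, then $C_k^n$ has a perfect induced $H$-packing for all large $n$.
\end{thm}

Neither theorem comes with a stated bound on $n$. A single inductive step in~\cite{BMS} adds $|V(H)|-1$ dimensions, so that proof requires $n$ to be at least exponential in $m$ in general. Our main result shows that a subquadratic dimension is enough.

\begin{thm}\label{th:main}
There is an absolute constant $C$ with the following property. Let $k\ge4$ be even, let $m\ge1$, and put $M=m\log_2k$. If $H$ is an induced subgraph of $C_k^m$ whose order divides a power of $k$, then $C_k^n$ has a perfect induced $H$-packing for every
\[
n\ge C\,\frac{M^2}{\log M}.
\]
\end{thm}

For each fixed $k$ this is best possible up to a constant factor. Below this dimension, even non-induced packings may miss almost every vertex.

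\begin{thm}\label{th:lower}
Let $k\ge3$ and let $m$ be sufficiently large. There is an induced subgraph $H$ of $C_k^m$, of order dividing $k^m$, such that for $n\le m^2/(100\log m)$ every $H$-packing of $C_k^n$ covers fewer than $k^n/m$ vertices.
\end{thm}

Thus the worst-case dimension in Theorem~\ref{th:G}, and in Theorem~\ref{th:BMS} for fixed $k$, is $\Theta(m^2/\log m)$.

It is shown in~\cite{BMS} that Theorem~\ref{th:BMS} fails for every odd $k$ that is not a prime power, and it is conjectured there that it holds for odd prime powers. Our methods prove this conjecture with a bound within a factor $O_k(\log m)$ of optimal.

\begin{thm}\label{th:odd}
For every odd prime power $k$ there is a constant $c$ with the following property. If $m\ge1$ and $H$ is an induced subgraph of $C_k^m$ whose order divides a power of $k$, then $C_k^n$ has a perfect induced $H$-packing for every $n\ge cm^2$.
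\end{thm}

We keep the outline of~\cite{GLTan,GLT}: first solve the problem with multiplicities, and then use extra dimensions to remove the multiplicities. To make this efficient, we count the packings needed to write the constant function $1$ as a signed sum. A direct construction uses $2^{O(m)}$ packings. The central step is to find a solution that uses far fewer packings but has enormous coefficients, and then to make its coefficients small by rounding against a very accurate fractional packing. After that we reduce the number of packings to a constant, and finish with a domino tiling of a grid.

We prove Theorem~\ref{th:main} in Section~\ref{sec:main}, Theorem~\ref{th:lower} in Section~\ref{sec:lower} and Theorem~\ref{th:odd} in Section~\ref{sec:odd}. The proofs do not use Theorems~\ref{th:G} and~\ref{th:BMS}. Section~\ref{sec:conc} discusses the dependence on $k$.

\subsection{Notation}

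We identify $V(C_k^n)$ with $\Z_k^n$ and put $C_2=K_2$, so that $C_2^n=Q_n$. The Cartesian product is written $G\cp G'$, and $e_i$ is the $i$th unit vector. Logarithms are natural unless a base is shown. For functions $f,g$ we write $(f\otimes g)(x,y)=f(x)g(y)$. The \emph{density} of $A\subseteq V(G)$ is $|A|/|V(G)|$.

In Sections~\ref{sec:main} and~\ref{sec:odd}, a \emph{copy} is the vertex set of an induced copy of $H$, a \emph{packing} is a family of disjoint copies, and a set is \emph{packable} if it is the union of a (possibly empty) packing. A \emph{combination} of sets is a linear combination of their indicator functions.

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

The proof is organised around the following parameter.

\begin{defn}[Length]
The \emph{length} $\|f\|$ of $f\colon V(G)\to\Z$ is the least $J$ such that $f=\sum_{j=1}^J(\one_{P_j}-\one_{N_j})$ with all $P_j,N_j$ packable, or $\infty$ if there is no such $J$. We write $\Lambda(G)$ for the length of the constant function $1$. An \emph{$(L,\delta)$-hole} is a function $F\colon V(G)\to\Z$ such that $\|1-F\|\le L$ and the support of $F$ has density at most $\delta$.
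\end{defn}

Length is subadditive, and $|f|\le\|f\|=\|{-f}\|$ pointwise. An integer combination of disjoint packable sets with coefficients in $[-J,J]$ has length at most $J$. We will often bound length \emph{slice by slice}: if $f$ is a function on $G\cp G'$ with $\|f(\cdot,y)\|\le J$ for all $y$, then $\|f\|\le J$, since packings of different slices can be united.

Theorem~\ref{th:main} follows from two lemmas.

\begin{lem}\label{lem:short}
Let $m$ exceed a sufficiently large absolute constant, let $k\ge4$ be even, and let $H$ be an induced subgraph of $Q_m$ whose order divides a power of $k$. Then $\Lambda(C_k^{4m}\cp Q_n)\le\exp(m^{0.91})$ for some $n=O(m^{1.7})$, where the implied constant is absolute.
\end{lem}

\begin{lem}\label{lem:finish}
Fix $k\ge2$, let $m$ be sufficiently large, and let $H$ be a non-empty induced subgraph of $C_k^m$. Let $G$ be a vertex-transitive graph with $|V(G)|\le\exp(m^3)$ and $\Lambda(G)\le\exp(m^{0.91})$. Then $G^a\cp C_k^n$ has a perfect packing for some $a=O_k(1)$ and $n=O_k(m^2/\log m)$.
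\end{lem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
As in~\cite{BMS}, we first move $H$ into a hypercube. If $Q_d$ has an induced path on $\ell\ge3$ vertices, then $Q_{d+2}$ has an induced $\ell\times3$ grid. Its boundary is an induced $C_{2\ell+2}$, which contains an induced path on $2\ell+1$ vertices. Together with $C_4=Q_2$ and the induced $C_6$ in $Q_3$, this shows that $C_k$ is an induced subgraph of a hypercube of dimension $O(\log k)$. So $H$ is an induced subgraph of $Q_{m'}$ for some $m'$ with $M\le m'=O(M)$, and we may take $m'$ larger than any given absolute constant.

Apply Lemma~\ref{lem:short} with $m'$ in place of $m$. The resulting graph has at most $\exp(m'^3)$ vertices, so Lemma~\ref{lem:finish} applies to it, with $2$ in place of $k$. We obtain a perfect packing of $C_k^a\cp Q_b$ with $a+b=O(M^2/\log M)$. As $C_k$ has a perfect matching, $C_k^n$ is a disjoint union of induced copies of $C_k^a\cp Q_b$ for every $n\ge a+b$.
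\end{proof}

We prove Lemma~\ref{lem:finish} in Sections~\ref{sec:env}--\ref{sec:finish}. In those sections $k\ge2$ is fixed, $m$ is sufficiently large, and implied constants depend only on $k$. We write $X\subseteq\Z_k^m$ for the vertex set of $H$, and put $r=|X|$ and $\rho=r/k^m$. Lemma~\ref{lem:short} is proved in Section~\ref{sec:short}.

\subsection{Random envelopes}\label{sec:env}

We divide the coordinates of $C_k^n$ into \emph{pools}. A pool of \emph{width} $u$ has $um$ coordinates, $u$ for each of the \emph{roles} $1,\dots,m$, and each of its coordinates $c$ has \emph{weight} $\omega_c=1/u$. A \emph{transversal} is a set of $m$ coordinates, one of each role, possibly from different pools. Its weight is the sum of their weights. For a set $U$ of coordinates, the \emph{face} $K(v,U)$ consists of the vertices that agree with $v$ outside $U$.

\begin{defn}[Envelope]
Given some pools, choose a uniformly random transversal within each, and let $S$ be their union. Choose $y\in\Z_k^m$ uniformly, all choices being independent. Let $\pi_S(v)\in\Z_k^m$ have as its $i$th entry the sum of $v_c$ over the $c\in S$ of role $i$. Then
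\[
E=\{v:\pi_S(v)+y\in X\}
\]
is a \emph{random envelope} on these pools, with coordinate set $S$. For a transversal $T\subseteq S$, each set $E\cap K(v,T)$ is a copy, which we call a \emph{piece} of $E$ along $T$.
\end{defn}

Each vertex lies in $E$ with probability $\rho$, even given $S$. Fix a face $K=K(v,U)$, where $U$ has at most one coordinate of each role in each pool, and fix reals $x_c\ge1$ for $c\in U$. Given $S$, the map $\pi_S$ takes at most $k^{|S\cap U|}$ values on $K$, so $E$ meets $K$ with probability at most $\rho k^{|S\cap U|}$. The events $c\in S$, for $c\in U$, are independent with probabilities at most $\omega_c$. Hence
\begin{equation}\label{eq:one}
\E\Big[\one_{E\cap K\ne\emptyset}\prod_{c\in S\cap U}x_c\Big]\le\rho\exp\Big(k\sum_{c\in U}\omega_cx_c\Big).
\end{equation}

Now take independent envelopes $E_1,\dots,E_N$ with coordinate sets $S_1,\dots,S_N$. Say that they \emph{block} $c\in U$ in $K$ if $c\in S_i$ for some $E_i$ that meets $K$. By \eqref{eq:one}, independence and the inequality $1+z\le e^z$,
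\begin{equation}\label{eq:many}
\E\prod_{c\text{ blocked}}x_c\le\exp\Big(N\rho\exp\Big(k\sum_{c\in U}\omega_cx_c\Big)\Big).
\end{equation}
The purpose of this definition is the following observation.
\begin{itemize}
\item[(B)] If no coordinate of $T\subseteq U$ is blocked in $K$, then every $\one_{E_i}$ is constant on $K(v',T)$ for every $v'\in K$.
\end{itemize}
Indeed, either $E_i$ misses $K$ or $S_i$ misses $T$.

\begin{lem}\label{lem:split}
Let $E_1,\dots,E_N$ be independent envelopes in $C_k^n$, let $w\ge0$, and put $\Delta=2N\rho e^{kw}+n\log(2k)+2$. With probability at least $4/5$ the following holds. Whenever each $\mathcal P_j$ is a packing of pieces of $E_j$ along transversals of weight at most $w$, the multiset union of the $\mathcal P_j$ can be split into $O(\Delta^2)$ packings.
\end{lem}

\begin{proof}
Let $T$ be a transversal of weight at most $w$, and let $Z$ count the envelopes meeting $K(v,T)$. By \eqref{eq:one}, $\E e^Z\le\exp(2N\rho e^{kw})$. There are at most $(2k)^n$ faces, so with probability at least $1-e^{-2}$ we have $Z\le\Delta$ for all such $v,T$. Suppose this holds. Then there are at most $(2k)^n\Delta\le e^{2\Delta}$ pieces in all.

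Select each index independently with probability $1/\Delta$. Take a piece of $\mathcal P_j$ if $E_j$ is selected and no other envelope meeting the piece is selected. The pieces taken are disjoint, and each piece is taken with probability at least $1/(e\Delta)$. So with positive probability $\lceil6\Delta^2\rceil$ independent trials take every piece.
\end{proof}

A first consequence is an accurate fractional packing.

\begin{lem}\label{lem:frac}
Let $1\le u\le\lceil m^{0.95}\rceil$ be an integer. There are $\exp(O(m/u))$ packings of $C_k^{um}$, with unions $P_j$, and a real $\theta\in(0,1]$, such that
\[
\Big|1-\theta\sum_j\one_{P_j}\Big|\le e^{-m/u}
\]
everywhere. In particular, the $P_j$ cover $C_k^{um}$. Each copy used lies in an $m$-dimensional face.
\end{lem}

\begin{proof}
Take $N=\lceil e^{3m/u}/\rho\rceil$ independent envelopes on one pool of width $u$, and let $\theta=1/(N\rho)$. By Chernoff's bound, $|1-\theta\sum_j\one_{E_j}|\le e^{-m/u}$ everywhere, except with probability at most $2k^{um}\exp(-e^{m/u}/3)=o(1)$. Partition each $E_j$ into its pieces along $S_j$, and apply Lemma~\ref{lem:split} with $w=m/u$.
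\end{proof}

\subsection{Finding an almost perfect packing}

We would like to pack a union of envelopes by packing each set $E_j\setminus(E_1\cup\dots\cup E_{j-1})$. By (B), it is enough to find unblocked transversals. The underlying idea, that the earlier envelopes depend on few coordinates of a random face, is borrowed from H{\aa}stad's switching lemma~\cite{H}.

\begin{lem}\label{lem:almost}
For some $n=O(m^2/\log m)$, there is a packable set in $C_k^n$ whose complement has density at most $\exp(-m^{1/9})$.
\end{lem}

\begin{proof}
Put $t=(\log m)/(500k)$ and $s=\lceil m^{1/6}\rceil$. Take a main pool of width $\lceil m/t\rceil$ and $s^2$ spare pools of width $2s^3$. Then $n=O(m^2/t+s^5m)=O(m^2/\log m)$. Take $N=\lceil m^{1/8}/\rho\rceil$ independent envelopes, each on all the pools.

Fix $j$. Blocking will refer to $E_1,\dots,E_{j-1}$. For $R\subseteq[m]$, let $U_R$ consist of all main coordinates of $S_j$ and those spare coordinates of $S_j$ whose role is in $R$. Call $R$ \emph{stuck} at $v$ if, for each role in $R$, the main coordinate of $S_j$ with that role is blocked in $K(v,U_R)$. The empty set is stuck. Enlarging a face preserves blocking, so a union of stuck sets is stuck. Call $v$ \emph{$j$-good} if there is a stuck set $R$ with $|R|<s$ such that
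\begin{itemize}
\item[(i)] no proper superset of $R$ of size at most $2s$ is stuck at $v$, and
\item[(ii)] at most $s^2$ coordinates are blocked in $K(v,U_R)$.
\end{itemize}
Such an $R$ is unique, by (i) applied to the union of two candidates. The conditions on $R$ involve only faces containing $K(v,U_R)$, so every vertex of this face is $j$-good with the same $R$. These faces therefore partition the $j$-good vertices.

Let $K=K(v,U_R)$ be one of them. For a role $i\notin R$ the main coordinate is unblocked, as otherwise $R\cup\{i\}$ would be stuck. A role in $R$ has $s^2+1$ coordinates in $U_R$, and one of them is unblocked by (ii). So $U_R$ contains an unblocked transversal $T$. By (B), the set $(K\cap E_j)\setminus\bigcup_{i<j}E_i$ is a disjoint union of pieces along $T$. Taking all $j$ and $K$, we obtain a packing that covers $v$ whenever $v$ lies in an envelope and is $j$-good for the first such envelope $E_j$.

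It remains to estimate the probability that $v$ is not $j$-good. Condition on $S_j$, and put $A=N\rho e^{17kt}$. Then $A=O(m^{0.159})=o(s)$. For $|R|\le2s$, the main coordinates of $U_R$ have weight at most $t/m$ each, and the spare ones have total weight at most $1$. Apply \eqref{eq:many} with $x_c=e^2m/s$ on the main coordinates with role in $R$, and $x_c=1$ otherwise. Here $\sum\omega_cx_c\le2e^2t+t+1\le17t$. So the probability that some $R$ with $s\le|R|\le2s$ is stuck is at most
\[
\sum_{h=s}^{2s}\binom mh\Big(\frac{s}{e^2m}\Big)^he^A\le2e^{A-s}.
\]
Outside this event, a largest stuck set of size less than $s$ satisfies (i). By \eqref{eq:many} with all $x_c=e$, the probability that some $R$ with $|R|<s$ violates (ii) is at most $m^se^{A-s^2}$. Hence $v$ fails to be $j$-good with probability at most $e^{-s/2}$, and this event is independent of $v\in E_j$. The expected uncovered density is at most $(1-\rho)^N+N\rho e^{-s/2}\le\exp(-m^{1/9})$.
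\end{proof}

\subsection{Reducing the length}

As in~\cite{G,BMS}, our starting point will be a solution modulo $r$.

\begin{lem}\label{lem:mod}
If some integer combination of the members of $J\ge1$ packings of $G$ is everywhere congruent to $1$ modulo $r$, then $\Lambda(G\cp C_k^m)\le2k^mJ$.
\end{lem}

\begin{proof}
Reduce the coefficients to $\{0,\dots,r-1\}$ and call the resulting function $g$. Then $\|g\|\le rJ$, and $1-g=rh$ for an integer-valued $h$ with $|h|\le J$. On $C_k^m$ the constant $r$ is the sum of the $k^m$ translates of $\one_X$. Thus $1=g\otimes1+h\otimes r$ has length at most $rJ+k^mJ$.
\end{proof}

The next lemma shortens a signed sum by placing its terms over different holes. The holes play the part of the corners in~\cite{GLTan,GLT}.

\begin{lem}\label{lem:shorten}
Let $J=\Lambda(G)$ be finite and let $q,L\ge1$. Let $f,F_1,\dots,F_{2J}$ be integer-valued functions on a graph $G'$, with $|f|\le L$ and $\|f-F_j\|\le L$ for all $j$. Suppose that no vertex lies in the supports of more than $q$ of the $F_j$. Then $\|1\otimes f\otimes f\|\le15qL^2$ on $G\cp G'\cp G'$.
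\end{lem}

\begin{proof}
Write $1=\sum_{j=1}^{2J}\varepsilon_j\one_{P_j}$ on $G$, with $\varepsilon_j=\pm1$ and $P_j$ packable. Note that $|F_j|\le2L$ and $\|F_i-F_j\|\le2L$. The function
\[
g=\sum_j\varepsilon_j\one_{P_j}\otimes F_j\otimes F_j
\]
has length at most $4qL^2$, as we see by fixing its last two arguments.

Now fix $x\in V(G)$. The indices $j$ with $x\in P_j$ can be divided into one index $j_0$ of positive sign and pairs $(i,j)$ with $\varepsilon_i=-1$ and $\varepsilon_j=1$. The slice of $1\otimes f\otimes f-g$ at $x$ is
\[
f\otimes(f-F_{j_0})+(f-F_{j_0})\otimes F_{j_0}
+\sum_{(i,j)}F_i\otimes(F_i-F_j)+\sum_{(i,j)}(F_i-F_j)\otimes F_j.
\]
Slice by slice, the four terms have lengths at most $L^2$, $2L^2$, $4qL^2$ and $4qL^2$.
\end{proof}

\begin{cor}\label{cor:shorten}
If $\Lambda(G)$ is finite and $C_k^n$ has an $(L,\delta)$-hole with $L\ge1$ and $2\delta\Lambda(G)\le1$, then $\Lambda(G\cp C_k^{2n})=O(nL^2)$.
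\end{cor}

\begin{proof}
Take $2\Lambda(G)$ independent random translates of the hole. A given vertex lies in at least $q$ of their supports with probability at most $1/q!$, which is less than $k^{-n}$ for some $q=O(n)$. Apply Lemma~\ref{lem:shorten} with $f=1$.
\end{proof}

We next construct holes whose cost in dimension can be adjusted.

\begin{lem}\label{lem:step}
Suppose that $\Lambda(G)\le e^\ell$, where $\log m\le\ell\le m^2$. Let $1\le t,u\le m$, with $u$ an integer. Then for some $n=O(m^2/t+\ell um)$,
\[
\log\Lambda(G\cp C_k^n)=O\big(\log m+t+\ell e^{3kt}/u\big).
\]
\end{lem}

\begin{proof}
Put $d=\lceil60\ell\rceil$. Take a main pool of width $\lceil m/t\rceil$ and $d$ spare pools of width $u$. For each \emph{level} $a\in[d]$, take $\lfloor1/\rho\rfloor$ envelopes on the main pool and the $a$th spare pool, all independently. Let $Z_a(v)$ count the envelopes of level $a$ containing $v$. Define
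\[
F_0=1,\qquad F_a=F_{a-1}-\sgn(F_{a-1})Z_a,
\]
where $\sgn(0)=0$.

At a fixed vertex, the $Z_a$ are independent binomial variables with mean $\lambda\in[1/2,1]$. Put $\xi_a=|Z_a-1|-1$. If $F_{a-1}\ne0$ then $|F_a|\le|F_{a-1}|+\xi_a$, so $F_d\ne0$ implies $\sum_a\xi_a\ge0$. Moreover,
\[
\E2^{\xi_a}=\tfrac14\E2^{Z_a}+\tfrac34\Pr(Z_a=0)\le\tfrac14e^\lambda+\tfrac34e^{-\lambda}\le0.96.
\]
Hence $\Pr(F_d(v)\ne0)\le0.96^d$.

The function $1-F_d$ is the sum of the terms $\sgn(F_{a-1})\one_{E_j}$, where $a$ is the level of $E_j$. Consider one such term, and let blocking refer to the envelopes of levels below $a$. These do not involve the $a$th spare pool, so the blocked coordinates in $K(v,S_j)$ are those in the face through $v$ spanned by the main coordinates of $S_j$. Call $K(v,S_j)$ \emph{bad} if more than $\mu=2de^{3kt}$ coordinates are blocked. By \eqref{eq:many} with all $x_c=e$, this has probability at most $\exp(de^{3kt}-\mu)\le e^{-d}$, and it is independent of $v\in E_j$.

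In a face that is not bad, form a transversal $T\subseteq S_j$ by using the spare coordinate for each role whose main coordinate is blocked, and the main coordinate otherwise. Its weight is at most $t+\mu/u$. By (B), on this face our term is a combination of disjoint pieces along $T$ with coefficients $\pm1$. Let $1-F$ be the sum of all these signed pieces, over all envelopes and all faces that are not bad. Then $F(v)=F_d(v)$ unless, for some $j$, we have $v\in E_j$ and $K(v,S_j)$ is bad. So $\Pr(F(v)\ne0)\le0.96^d+de^{-d}$.

By Markov's inequality and Lemma~\ref{lem:split}, with positive probability $F$ is an $(L,\delta)$-hole with
\[
\delta=2(0.96^d+de^{-d})\le e^{-2\ell},\qquad \log L=O(\log m+t+\mu/u).
\]
Corollary~\ref{cor:shorten} completes the proof.
\end{proof}

\subsection{Finding a perfect packing}\label{sec:finish}

Lemma~\ref{lem:step} will bring the length down to a polynomial in $m$. To reach a constant, we shrink a hole while keeping its length parameter bounded, until its support is empty.

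\begin{lem}\label{lem:shrink}
Fix positive integers $b,L$, and let $m$ be sufficiently large. Suppose that $\Lambda(G_0)\le m^b$, and that a vertex-transitive graph $G$ has an $(L,e^{-\ell})$-hole, where $\ell\ge m^{1/9}$. Put $z=50b+1$. Then, for some $n=O(m^{1.99})$, the graph $G_0\cp(G\cp C_k^n)^{2z}$ has an $(L',\exp(-\ell m^{0.01}))$-hole, where $L'$ depends only on $b$ and $L$.
\end{lem}

\begin{proof}
Put $q=\lceil m^{0.02}\rceil$, $d=q^2$, $u=\lceil m^{0.95}\rceil$ and $n=dum$. By Lemma~\ref{lem:frac}, we can partition $C_k^{um}$ into $\exp(O(m^{0.05}))$ sets $A_j$, each contained in a packable set $P_j$. The products $A_\gamma=A_{\gamma_1}\times\dots\times A_{\gamma_d}$ partition $C_k^n$ into $\exp(O(m^{0.09}))\le e^{\ell/2}$ classes. Write $\gamma(y)$ for the index of the class containing $y$. Let $B_{\gamma,i}$ be obtained from $A_\gamma$ by replacing its $i$th factor with $P_{\gamma_i}\setminus A_{\gamma_i}$. Then $A_\gamma\cup B_{\gamma,i}$ is packable.

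For each $\gamma$, let $F_\gamma$ be the image of the given hole under an independent uniformly random automorphism of $G$. Let $\Omega$ be the set of vertices of $G$ in more than $q$ of their supports. Its expected density is at most $e^{-q\ell/2}$, and we fix a choice for which this bound holds. On $G\cp C_k^n$ define
\[
f(x,y)=1-\one_{x\in\Omega}F_{\gamma(y)}(x),\qquad
D_0(x,y)=\one_{x\notin\Omega}F_{\gamma(y)}(x).
\]
Then $|f|\le L+2$, and fixing $y$ shows that $\|f-D_0\|\le L$.

For $x\notin\Omega$, at most $q$ indices $\gamma$ have $F_\gamma(x)\ne0$. Call them active. For each pair of active indices, mark a position in $[d]$ where they differ. Choose distinct unmarked positions $i_1,\dots,i_q$, and for $j\in[q]$ set
\[
D_j(x,\cdot)=-\sum_{\gamma\text{ active}}F_\gamma(x)\one_{B_{\gamma,i_j}}.
\]
For $x\in\Omega$ set $D_j(x,\cdot)=0$. For fixed $x\notin\Omega$, all the sets $A_\gamma$ and $B_{\gamma,i_j}$ with $\gamma$ active are disjoint: this is clear for a single $\gamma$, and different $\gamma$ are separated by a marked position. It follows that $D_1,\dots,D_q$ have disjoint supports, and that $\|D_0-D_j\|\le L+1$.

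The $q^z\ge2m^b$ functions $D_{j_1}\otimes\dots\otimes D_{j_z}$ with $j_1,\dots,j_z\in[q]$ also have disjoint supports. Changing one factor at a time shows that each differs from $f^{\otimes z}$ by a function whose length is bounded in terms of $b$ and $L$. By Lemma~\ref{lem:shorten}, so is the length of $1\otimes f^{\otimes2z}$. This function equals $1$ outside a set of density at most $2ze^{-q\ell/2}\le\exp(-\ell m^{0.01})$.
\end{proof}

The last ingredient is a relative of the product theorem in~\cite{GLT}, with a single signed identity as its hypothesis.

\begin{lem}\label{lem:domino}
For every $J$ there is an $a$, depending only on $J$, such that $G^a$ has a perfect packing whenever $\Lambda(G)\le J$.
\end{lem}

\begin{proof}
Write $1=\sum_{j=1}^J(\one_{P_j}-\one_{N_j})$ with all sets packable. The $P_j$ cover $G$. We first show that a bounded power of $G$ is covered by two packable sets. Note that any set of the form $\{x:x_i\in P_{j_i}\text{ for some }i\}$ in a power of $G$ is packable, by splitting according to the least such $i$.

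For $x\in V(G^J)$, choose $\gamma(x)\in[J]^J$ with $x_i\in P_{\gamma(x)_i}$ for all $i$. Any $J$ fibres of the map $\gamma$ lie in a common packable set, since we can use the $i$th coordinate to cover the $i$th fibre. Take another power of $G$, with coordinates indexed by the maps $g\colon[J]^J\to[J]$, and in it define the packable sets
\[
R_\gamma=\{y:y_g\in P_{g(\gamma)}\text{ for some }g\}\qquad(\gamma\in[J]^J).
\]
Any $J$ of these cover everything, as some $g$ maps their indices onto $[J]$. In the product $G'$ of the two powers, the set $P=\{(x,y):y\in R_{\gamma(x)}\}$ is packable. For each $y$ it misses fewer than $J$ fibres of $\gamma$, so its complement lies in a packable set $P'$.

Partition $V(G')$ into $W_0=P\setminus P'$, $W_1=P\cap P'$ and $W_2=P'\setminus P$. Choose $h$ minimal with $3^h>2J$. Products of these three sets partition $G'^{\,2h+2}$ into cells $W_v$, indexed by the vertices $v$ of the grid $\{0,1,2\}^{2h+2}$. The union of two adjacent cells is packable. Using a Hamilton path in $\{0,1,2\}^h$, we find in this grid a spanning subgrid
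\[
D\times\{0,1,2\},\qquad\text{where }D=\{0,\dots,3^h-1\}^2\times\{0,1,2\}.
\]
In $D$, put $a_i=(0,2i,1)$ for $1\le i\le J$, and $b_j=(2j,0,0)$ for $0\le j\le J$.

\begin{claim}
If $I,I'\subseteq[J]$ and $|I|=|I'|+1$, then deleting the vertices $(a_i,1)$, $i\in I$, and $(b_j,1)$, $j\in I'$, from $D\times\{0,1,2\}$ leaves a graph with a perfect matching.
\end{claim}

\begin{proof}
The grid $D$ has odd order and a Hamilton path starting at $b_0$. So we can match the layer $D\times\{0\}$ except for $(b_0,0)$, which we match to $(b_0,1)$. Pair $I'\cup\{0\}$ with $I$. For a pair $(j,i)$, join $b_j$ to $a_i$ in $D$ by straight segments through $(2j,2i,0)$ and $(2j,2i,1)$. These paths are disjoint and have even order. In layer $1$, match the interior vertices of each path along it. In layer $2$, match all vertices of each path along it. For each $v\in D$ on no path, match $(v,1)$ to $(v,2)$.
\end{proof}

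In $G\cp G'^{\,2h+2}$, take the disjoint packable sets $P_i\times W_{(a_i,1)}$ and $N_j\times W_{(b_j,1)}$, for $i,j\in[J]$. For each $x\in V(G)$, the claim applies to $I=\{i:x\in P_i\}$ and $I'=\{j:x\in N_j\}$. So the rest of the slice at $x$ is a disjoint union of pairs of adjacent cells, and is packable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:finish}]
Apply Lemma~\ref{lem:step} repeatedly with $t=(\log m)/(300k)$ and $u=\lceil m^{0.05}\rceil$, starting from $\ell=m^{0.91}$. Each application adds $O(m^2/\log m)$ dimensions and replaces $\ell$ by $O(\log m+\ell m^{-0.04})$. After $23$ applications we have a graph $G_0$ with $\Lambda(G_0)\le m^{O(1)}$.

Lemma~\ref{lem:almost} gives a $(1,\exp(-m^{1/9}))$-hole in a torus of dimension $O(m^2/\log m)$. Starting from this hole, apply Lemma~\ref{lem:shrink} $300$ times. We obtain a graph $G_1=G^a\cp C_k^n$, with $a=O(1)$ and $n=O(m^2/\log m)$, that has an $(O(1),\exp(-m^{3+1/9}))$-hole. As $G_1$ has only $\exp(O(m^3))$ vertices, this hole is identically zero. Thus $\Lambda(G_1)=O(1)$, and Lemma~\ref{lem:domino} applies.
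\end{proof}

\subsection{Finding a short signed sum}\label{sec:short}

We now prove Lemma~\ref{lem:short}. Here $H$ has vertex set $X\subseteq\{0,1\}^m$, and $r=|X|$ divides a power of the even number $k$. The results above will be used only for hypercubes, so all implied constants are absolute.

We begin with a way of lifting copies to a product of bipartite graphs. It is an algebraic form of the device by which Gruslys~\cite{G} moves weight between vertices of equal parity.

Let $\Gamma$ be a connected bipartite graph with bipartition $\phi\colon V(\Gamma)\to\{0,1\}$. An integer-valued function $f$ is \emph{balanced} if $\sum_v(-1)^{\phi(v)}f(v)=0$. Removing the leaves of a spanning tree one at a time shows that a balanced $f$ is an integer combination of edges, with coefficients of absolute value at most $\sum_v|f(v)|$. For $a\in\{0,1\}$, choose $o_a\in\phi^{-1}(a)$ and put
\[
s_a=|\phi^{-1}(a)|\,\one_{\{o_a\}},\qquad w_a=\one_{\phi^{-1}(a)}-s_a.
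\]
Both functions are supported on $\phi^{-1}(a)$, and $w_a$ is balanced. On $\Gamma^n$ we have
\begin{equation}\label{eq:expand}
1=\sum_{I\subseteq[n]}\ \sum_{a\in\{0,1\}^n}W_{I,a},\qquad
W_{I,a}(v)=\prod_{i\in I}w_{a_i}(v_i)\prod_{i\notin I}s_{a_i}(v_i).
\end{equation}

Apply $\phi$ coordinatewise to map $\Gamma^n$ to $Q_n$. Let $Y$ be a copy in $Q_n$ lying in a specified face $K(a,T)$ with $|T|=m$. Take an edge of $\Gamma$ for each $i\in T$, and a vertex of $\phi^{-1}(a_i)$ for each $i\notin T$. Their product is mapped isomorphically onto $K(a,T)$, so its intersection with $\phi^{-1}(Y)$ is a copy. We call this a \emph{lift} of $Y$. Given a packing $\mathcal P$ of such copies $Y$ and matchings $M_1,\dots,M_n$ of $\Gamma$, the lifts of members of $\mathcal P$ that take their $i$th edge from $M_i$ are pairwise disjoint. We call them a \emph{lifted packing}.

If $a\in Y$ and $T\subseteq I$, then, since $W_{I,a}$ is supported on $\phi^{-1}(a)$,
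\begin{equation}\label{eq:lift}
W_{I,a}(v)=\one_Y(\phi(v))\prod_{i\in I}w_{a_i}(v_i)\prod_{i\notin I}s_{a_i}(v_i).
\end{equation}
Expanding the factors with $i\in T$ into edges, and the other factors into vertices, expresses $W_{I,a}$ as an integer combination of lifts of $Y$.

\begin{lem}\label{lem:lattice}
We have $\Lambda(C_k^{4m}\cp Q_m)\le2^{7m+1}$.
\end{lem}

\begin{proof}
Take $\Gamma=C_k^2$ and $n=2m$. The non-zero value $k^2/2$ of $s_a$ is divisible by $k$. Also $r$ divides $k^m$, since $r\le2^m$. So the terms of \eqref{eq:expand} with $|I|<m$ vanish modulo $r$. For every other term, choose $T\subseteq I$ of size $m$, place $X$ in the coordinates $T$, and translate it to obtain a copy $Y$ containing $a$. Now apply \eqref{eq:lift}. There are at most $4^m\cdot4^m$ pairs $(T,Y)$, and $E(\Gamma)$ is a union of four matchings, so all the lifts used lie in $2^{6m}$ packings. Lemma~\ref{lem:mod} gives the result.
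\end{proof}

The next lemma uses far fewer packings, at the price of large coefficients and a very small exceptional set. We write parity as a sum of functions, each constant along all but one of several matchings. A product of such functions is then constant along most matchings in each factor, so a few choices of matchings serve for all products. This is modelled on the way monomials are distributed among players in number-on-the-forehead protocols~\cite{HG,BGKL}.

\begin{lem}\label{lem:few}
In some hypercube of dimension $O(m^{1.5})$ there are a set $\Omega$ of density at most $2^{-8m}$ and a function $g$, equal to $1$ outside $\Omega$, with the following property. The function $g$ is an integer combination of the members of $\exp(O(m^{0.9}))$ packings, with coefficients of absolute value $\exp(O(m^{1.5}))$.
\end{lem}

\begin{proof}
Put
\[
u=\lceil m^{0.1}\rceil,\qquad h=\lceil m^{0.8}\rceil,\qquad
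\lambda=\lceil m^{0.3}\rceil,\qquad n=um+h.
\]
Let $\Gamma$ be the grid $\{0,\dots,2^\lambda-1\}^u$, and let $\phi$ be the parity of the coordinate sum. A Hamilton path in $Q_\lambda$ makes $\Gamma^n$ a spanning subgraph of the hypercube of dimension $nu\lambda=O(m^{1.5})$. Products of edges and vertices of $\Gamma$ are faces of this hypercube, so lifts are induced there too.

Let $B$ be the boundary of $\Gamma$, that is, the set of vertices with a coordinate equal to $0$ or $2^\lambda-1$. It induces a connected graph and has density at most $2u2^{-\lambda}$. Choose $o_0,o_1\in B$. Let $\Omega$ be the set of $v\in V(\Gamma^n)$ with $v_i\in B$ for more than $h$ indices $i$. Its density is at most $(2un2^{-\lambda})^h\le2^{-8m}$.

For $c\in[u]$, let $D_c$ be the matching formed by the edges $\{v,v+e_c\}$ of $\Gamma$ with $\phi(v)=0$. It covers every vertex outside $B$. Over the integers,
\[
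\phi(v)=v_1+\dots+v_u-2\Big\lfloor\frac{v_1+\dots+v_u}{2}\Big\rfloor.
\]
The last term is constant on each edge of every $D_c$, and $v_c$ is constant on each edge of $D_{c'}$ for $c'\ne c$. So each of $\phi$ and $1-\phi$ is a sum of $u$ integer-valued functions, of which the $c$th is constant on each edge of $D_{c'}$ for all $c'\ne c$. Outside $B$ we have $w_1=\phi$ and $w_0=1-\phi$. Balance all summands except the first by changing their values at $o_0$, and then change the first on $B$ so that the sum is $w_a$. This gives
\[
w_a=f_{a,1}+\dots+f_{a,u}\qquad(a=0,1),
\]
with every summand balanced. For $c'\ne c$, the function $f_{a,c}$ agrees outside $B$ with an integer combination of edges of $D_{c'}$. The difference is balanced and supported on the connected set $B$. Therefore:
\begin{itemize}
\item[(F)] For $c'\ne c$, the function $f_{a,c}$ is the sum of an integer combination of edges of $D_{c'}$ and an integer combination of edges inside $B$.
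\end{itemize}
Call the latter the \emph{boundary part}. All values and coefficients here can be taken to have absolute value $|V(\Gamma)|^{O(1)}$.

We next fix the packings. There is a set $\mathcal C\subseteq[u]^n$ of size $\exp(O(m^{0.9}))$ such that, for every $T\subseteq[n]$ of size $m$ and every $(c_i)_{i\in T}\in[u]^T$, some $c'\in\mathcal C$ has $c_i'\ne c_i$ for all $i\in T$. Indeed, there are at most $(nu)^m$ requirements, and a random $c'$ meets a given one with probability $(1-1/u)^m\ge e^{-2m/u}$.

Split $E(\Gamma)$ into $2u$ matchings. Call $(M_1,\dots,M_n)$ \emph{admissible} if it is obtained from $(D_{c_1'},\dots,D_{c_n'})$, for some $c'\in\mathcal C$, by replacing at most $h$ entries with matchings from this splitting. For each $I\subseteq[n]$ with $|I|\ge um$, use Lemma~\ref{lem:frac} slice by slice to cover $Q_n$ with $\exp(O(m/u))$ packings, each of whose copies lies in an $m$-dimensional face with directions in $I$. Lift all these packings along all admissible sequences. The number of lifted packings is at most
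\[
(n+1)^h\cdot\exp(O(m/u))\cdot|\mathcal C|\,(2un+1)^h=\exp(O(m^{0.9})).
\]

Now consider \eqref{eq:expand}. The terms with $|I|<um$ are supported on $\Omega$, and we discard them. For any other $W_{I,a}$, choose a copy $Y\ni a$ from the packings associated with $I$, let $T$ be the directions of its face, and use \eqref{eq:lift}. For $i\in T$, expand $w_{a_i}=\sum_cf_{a_i,c}$. A resulting term is indexed by some $(c_i)_{i\in T}$. Choose $c'\in\mathcal C$ with $c_i'\ne c_i$ on $T$, and expand each $f_{a_i,c_i}$ by (F), using $D_{c_i'}$. Terms with more than $h$ boundary parts are supported on $\Omega$, and we discard these too. In the remaining terms, split each boundary part among the $2u$ matchings. Every term is now an integer combination of members of one of our lifted packings.

Let $g$ be the sum of the terms retained. It equals $1$ outside $\Omega$. There are $4^n$ pairs $(I,a)$, and each of the $n$ factors is expanded with total absolute coefficient $|V(\Gamma)|^{O(1)}$. So all coefficients have absolute value at most $|V(\Gamma)|^{O(n)}=\exp(O(m^{1.5}))$.
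\end{proof}

Finally we make the coefficients small. A product of two copies can be partitioned into copies along either factor, so weight can be transferred from one direction to the other. A fractional packing tells us how much to transfer.

\begin{proof}[Proof of Lemma~\ref{lem:short}]
Take $g$ and $\Omega$ from Lemma~\ref{lem:few}. Write $g=\sum_{i=1}^J\alpha_i$, where $J=\exp(O(m^{0.9}))$, each $\alpha_i$ is an integer combination of the members of one packing, and $|\alpha_i|\le A=\exp(O(m^{1.5}))$.

Apply Lemma~\ref{lem:frac} with $u=\lceil m^{0.1}\rceil$, and let $\eta=1-\theta\sum_j\one_{P_j}$ on $Q_{um}$. Choose $d=O(m^{0.6})$ with $e^{-dm/u}\le1/A$. On $Q_{dum}$, the identity
\[
1-\eta^{\otimes d}=\sum_{a=1}^d\eta^{\otimes(a-1)}\otimes(1-\eta)\otimes1^{\otimes(d-a)}
\]
gives $J'=\exp(O(m^{0.9}))$ functions $\theta_j$, each a real combination of the members of one packing, such that $|\theta_j|\le1$ and $|1-\sum_j\theta_j|\le1/A$.

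The product of the two hypercubes has dimension $O(m^{1.7})$. On it, define
\[
\beta_{ij}(x,y)=\lfloor\alpha_i(x)\theta_j(y)\rfloor,\qquad
R_i(x,y)=\alpha_i(x)-\sum_j\beta_{ij}(x,y),\qquad
S_j=\sum_i\beta_{ij}.
\]
Then $\sum_iR_i+\sum_jS_j=g\otimes1$. For fixed $y$, the function $R_i(\cdot,y)$ is integer-valued, constant on each member of the packing for $\alpha_i$, and zero elsewhere. Also
\[
|R_i(x,y)|\le|\alpha_i(x)|\,\Big|1-\sum_j\theta_j(y)\Big|+J'\le J'+1.
\]
Hence $\|R_i\|\le J'+1$. Likewise $S_j(x,\cdot)$ is an integer combination of the members of the packing for $\theta_j$, and for $x\notin\Omega$,
\[
|S_j(x,y)|\le|g(x)\theta_j(y)|+J\le J+1.
\]
So the function $\sum_iR_i+\one_{x\notin\Omega}\sum_jS_j$ has length at most $4JJ'$, and it equals $1$ whenever $x\notin\Omega$. Subtracting it from $1$ gives a $(4JJ',2^{-8m})$-hole.

Apply Corollary~\ref{cor:shorten} to this hole and the graph of Lemma~\ref{lem:lattice}. For some $n=O(m^{1.7})$ we obtain $\Lambda(C_k^{4m}\cp Q_n)\le\exp(O(m^{0.9}))\le\exp(m^{0.91})$.
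\end{proof}

\section{Proof of Theorem~\ref{th:lower}}\label{sec:lower}

We construct a sparse subgraph $H$ of $Q_m$ such that each copy of $H$ determines an $m$-dimensional cube, and such that the cubes of disjoint copies cannot share a face of dimension $18\log m$.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Put $t=\lceil12\log_2m\rceil$. Choose $Y\subseteq V(Q_m)$ by including vertices independently with probability $m^{-5}$. Let $\iota,\iota'$ be isomorphisms from $Q_t$ onto faces of $Q_m$. Each of the $2^t$ sets $\{\iota(x),\iota'(x)\}$ meets at most two others, so at least $2^t/3$ of them are pairwise disjoint. The probability that none lies in $Y$ is at most $\exp(-m^{-10}2^t/3)\le\exp(-m^2/3)$. There are at most $(2^mm^t)^2$ pairs $\iota,\iota'$. So we can fix $Y$ with $|Y|\le2^{m+1}m^{-5}$ such that
\begin{equation}\label{eq:meet}
\text{for all }\iota,\iota'\text{ there is an }x\text{ with }\iota(x),\iota'(x)\in Y.
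\end{equation}

Let $Z$ consist of $0,e_1,\dots,e_m$ and a shortest path from each vertex of $Y$ to $0$. Then $Z$ is connected, and its closed neighbourhood $N[Z]$ in $Q_m$ has $O(2^m/m^3)$ vertices. Add vertices of $Q_m$ to $N[Z]$ until its size is a power of $k$, and let $H$ be the graph induced on the resulting set. Then $H$ is an induced subgraph of $C_k^m$, and its order is $O(k2^m/m^3)$ and divides $k^m$.

For $k\ne4$, every $4$-cycle in $C_k^n$ has the form $v,v+f,v+f+f',v+f'$, where $f,f'$ are signed unit vectors in different coordinates. The same holds for $k=4$ if we regard $C_4^n$ as $Q_{2n}$, as we now do. In particular, three vertices of a $4$-cycle determine the fourth.

Let $\psi$ be any embedding of $H$ in $C_k^n$, and put $f_i=\psi(e_i)-\psi(0)$. As $H$ contains every square of $Q_m$ through $0$, the $f_i$ lie in different coordinates. So $\Psi(x)=\psi(0)+\sum_ix_if_i$ embeds $Q_m$, and we call its image the \emph{cube} of this copy of $H$. The maps $\psi$ and $\Psi$ agree on $N[0]$. If they agree on $N[z]$, and $z'\in Z$ is adjacent to $z\in Z$, then they agree on $N[z']$: each neighbour of $z'$ other than $z$ completes a square with three vertices of $N[z]$. Hence $\psi=\Psi$ on $Z$, and in particular on $Y$.

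Suppose that an $H$-packing covers at least $k^n/m$ vertices. By averaging, some vertex $v$ lies in the cubes of at least $2^m/(m|V(H)|)\ge m$ copies. Each of these cubes contains $m$ of the $2n$ edges at $v$. If two of them share $t$ such edges, then they share the $t$-dimensional cube spanned by those edges. By \eqref{eq:meet}, the two copies of $H$ then meet, which is impossible. Considering $s=\lfloor m/t\rfloor$ of the cubes, we find that
\[
2n\ge sm-\binom s2t\ge\frac{sm}2.
\]
Since $t\le18\log m$, this gives $n>m^2/(100\log m)$.
\end{proof}

\section{Proof of Theorem~\ref{th:odd}}\label{sec:odd}

For odd $k$ the graph $H$ need not embed in a hypercube, so Lemma~\ref{lem:short} is not available. We replace it with a fixed point argument and further applications of Lemma~\ref{lem:step}.

\begin{proof}[Proof of Theorem~\ref{th:odd}]
Let $k$ be a power of the prime $p$, and let $X=V(H)$ have size $r=p^s$. Implied constants may depend on $k$, so $s=O(m)$. We may assume that $s\ge1$ and that $m$ is large.

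The $p$-group $\Z_k^m$ acts on the $\mathbb F_p$-span of the translates of $\one_X$. The number of fixed vectors is divisible by $p$, so this span contains a non-zero constant function. Hence there is an integer combination $g$ of translates of $X$ such that $f=1-g$ is divisible by $p$. On $C_k^{ms}$, the function
\[
1-f^{\otimes s}=\sum_{i=1}^sf^{\otimes(i-1)}\otimes g\otimes1^{\otimes(s-i)}
\]
is congruent to $1$ modulo $r$, and it is an integer combination of the members of $sk^m$ packings. By Lemma~\ref{lem:mod}, $\log\Lambda(C_k^{m(s+1)})=O(m)$.

Let $K_0$ be a sufficiently large constant. One application of Lemma~\ref{lem:step}, with $t=1$ and $u$ a large constant, reduces $\log\Lambda$ to at most $m/K_0$ and adds $O(m^2)$ dimensions. Suppose that we have reached $\log\Lambda\le m/K$, where $K_0\le K\le m^{0.1}$. Apply Lemma~\ref{lem:step} with $t=(\log K)/(12k)$ and $u=\lceil\sqrt K\rceil$. This adds $O(m^2/\log K)$ dimensions and gives
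\[
\log\Lambda=O(\log m+mK^{-5/4})\le mK^{-6/5}.
\]
Repeat with $K^{6/5}$ in place of $K$, until $K>m^{0.1}$. The values of $\log K$ grow geometrically, so the total dimension is $O(m^2)$. The resulting torus satisfies the hypotheses of Lemma~\ref{lem:finish}. Thus $C_k^n$ has a perfect packing for some $n=O(m^2)$, and hence for all larger $n$.
\end{proof}

\section{Conclusion}\label{sec:conc}

For fixed $m$, the bound in Theorem~\ref{th:main} is polylogarithmic in $k$. This is special to even cycles: the constant in Theorem~\ref{th:odd} must grow at least polynomially with $k$.

\begin{prop}
For every odd $k\ge7$ there is an induced subgraph $H$ of $C_k^4$, of order $k^3$, such that $C_k^n$ has no perfect $H$-packing for $n\le k^{1/4}$.
\end{prop}

\begin{proof}
Let $Z$ be the union of the six coordinate planes through $0$ in $C_k^4$. As $|Z|\le6k^2\le k^3$, we can choose $H$ of order $k^3$ containing $Z$. As observed in~\cite{BMS}, every $k$-cycle in an odd torus $C_k^n$ is a coordinate line. Indeed, some coordinate changes an odd number of times around the cycle, and so changes $k$ times. An embedding of $H$ therefore maps the four axes to four lines through a point. Completing $4$-cycles shows that it maps $Z$ onto the six planes they span. Two such images in the same $4$-dimensional face must meet, since planes in complementary directions meet. So an $H$-packing has at most $\binom n4k^{n-4}$ members, whereas a perfect one has $k^{n-3}$.
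\end{proof}

Theorems~\ref{th:main} and~\ref{th:lower} settle the dependence on $m$ for even $k$, but we have no lower bound that grows with even $k$.

\begin{qn}
For fixed $m\ge2$, is the dimension required in Theorem~\ref{th:main} unbounded as $k$ ranges over the even integers?
\end{qn}

For odd prime powers, a factor of $\log m$ separates Theorems~\ref{th:lower} and~\ref{th:odd}. Since Lemma~\ref{lem:finish} holds for every $k$, an analogue of Lemma~\ref{lem:short} would close the gap.

\begin{qn}
Does dimension $O_k(m^2/\log m)$ suffice when $k$ is an odd prime power?
\end{qn}

\end{document}
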